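# Chaotic Tunneling and a Universal Threshold in the Semiquantum Double-Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Gaussian variational (TDHF) dynamics of the double-well oscillator is chaotic. For the quartic well, for all small $\hbar$ and all energies near the barrier top, every sequence of visits to the two wells occurs. For general double wells, packets which stay narrow forever are governed by one universal cubic map. Under a sign condition satisfied by the quartic well, such packets exist only above a threshold $E_c\propto\hbar^{1/2}$, which we determine exactly to leading order. Above the threshold they include a horseshoe.

## I. Introduction

Restricting a wave function to a finite-dimensional trial family turns the linear Schrödinger equation into a nonlinear Hamiltonian flow. Irregular motion in such flows is known as *semiquantum chaos* [1]. Pattanayak and Schieve [2] and Blum and Elze [3] found it in the Gaussian approximation to the one-dimensional double well, which is classically integrable. Both observed irregular tunneling slightly below the barrier top. Blum and Elze also found chaos above the barrier. They asked how its onset is related to the failure of the approximation, and they anticipated some form of universality.

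Later work argued that this chaos belongs to the approximation and not to the exact evolution [4–6]. The evidence for the chaos itself has remained numerical, as it has for related Gaussian models [7]. Nonintegrability is known for other semiclassical systems, such as Jaynes–Cummings models [8]. We know of no proof of chaos for the double well, and of no formula for an onset energy.

We prove two results. Theorem 1 shows that the quartic well realizes *every* sequence of left and right wells, below, at and above the barrier energy. Theorem 2 concerns packets which never spread. For a general double well their motion reduces to

$$q_{n+1}-2q_n+q_{n-1}=-g_n|q_n|^2q_n,\qquad q_n\in\mathbb R^2, \tag{1}$$

where $g_n$ depends only on the well being visited. This map yields a sharp threshold between spreading and narrow chaotic motion.

Chaos near homoclinic loops of a real saddle has been studied in Refs. [9,10]. Our Lemma 2 is a version of the Shilnikov lemma for equal eigenvalues [10]. The shadowing theorems of Ref. [10] need transverse loops and a nonzero symplectic angle between consecutive ones. Here all the loops are tangential, and the angle relevant to tunneling vanishes. We also borrow the anti-integrable limit [11], the use of reversibility to find homoclinic points [12], and Ushiki's argument against saddle connections [13].

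Section II introduces the model. Section III analyzes its homoclinic loops, the passages between them, and the map (1). The two theorems are proved in Section IV and discussed in Section V.

## II. The Gaussian Double-Well Oscillator

In this section we write the variational equations in a form which is regular as $\hbar\to0$.

Let $v$ be smooth, with polynomially bounded derivatives, and let $v\to\infty$ as $|x|\to\infty$. We call $v$ a *double well* if $v(0)=v'(0)=0$, $v''(0)=-1$, and its only other zeros are two simple ones, $d_-<0<d_+$. Energies are thus measured from the barrier top. The main example is

$$v(x)=-\tfrac12x^2+\tfrac{\lambda}{4!}x^4,\qquad\lambda>0. \tag{2}$$

For a Gaussian with mean $x$ and standard deviation $\rho$, Dirac's variational principle gives the Hamiltonian [2,3]

$$H=\frac{p^2+P^2}{2}+\frac{\hbar^2}{8\rho^2}+U(x,\rho),\qquad U=\int v(x+\rho z)\,e^{-z^2/2}\frac{dz}{\sqrt{2\pi}}. \tag{3}$$

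In the notation of Ref. [3], $x=\bar\varphi$ and $\rho^2=\hbar G$. The energy surfaces are compact. The function $U$ is smooth in $(x,\rho^2)$, and

$$\partial_\rho U=\rho\,\partial_x^2U,\qquad U=v+\tfrac12v''\rho^2+\tfrac18v''''\rho^4+O(\rho^6). \tag{4}$$

As is well known (cf. [14]), the singular term in (3) is a centrifugal barrier. Put $\rho=|y|$ with $y\in\mathbb R^2$, and let $\eta=\dot y$ and $Q=(x,y)$. Then (3) is the reduction by rotations of

$$\mathcal H=\tfrac12|\dot Q|^2+U(x,|y|)\qquad\text{at}\qquad y\wedge\eta=\ell\equiv\hbar/2. \tag{5}$$

The smooth Hamiltonian $\mathcal H$ does not contain $\hbar$. Its origin is a saddle with triple eigenvalues $\pm1$. We use two kinds of *homoclinic loops*, each even in time with a turning point at $t=0$.

- The loops $X_\sigma$, $\sigma=\pm$, are the classical separatrices $Q=(x_\sigma(t),0)$. Here $x_\sigma(0)=d_\sigma$ and $x_\sigma\sim\sigma A_\sigma e^{-|t|}$ with $A_\sigma>0$.
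- Suppose that $v$ is even and that the first positive zero of $U(0,\cdot)$ is simple. Then there is a circle of loops $Y$, given by $Q=(0,\rho_Y(t)\,n)$ with $n=(\cos\vartheta,\sin\vartheta)$ and $\rho_Y\sim A_Ye^{-|t|}$. On these the packet spreads and contracts while centered on the barrier.

The following integrals will control the dynamics:

$$J_\sigma=\int_{-\infty}^\infty v''''(x_\sigma)\,\dot x_\sigma^4\,dt,\qquad J_Y=\int_{-\infty}^\infty\partial_x^4U(0,\rho_Y)\,\rho_Y^4\,dt. \tag{6}$$

For even $v$ we write $J=J_\pm$. The potential (2) has $x_+=(12/\lambda)^{1/2}\operatorname{sech}t$ and $\rho_Y=2\lambda^{-1/2}\operatorname{sech}t$, so that

$$J=\frac{576}{35\lambda},\qquad J_Y=\frac{64}{3\lambda},\qquad \frac J{J_Y}=\frac{27}{35}. \tag{7}$$

## III. Loops, Barrier Passages and the Cubic Map

This section provides three lemmas. Statements about $Y$ are understood under the assumptions which guarantee its existence.

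We use the Sternberg–Chen theorem [15]: near a hyperbolic equilibrium, a smooth flow is $C^k$-conjugate, for any finite $k$, to a polynomial flow containing only resonant terms. Take $k=10$. In a small ball $\mathcal B$ about the origin we obtain coordinates $u,s\in\mathbb R^3$, with $Q=u+s$ and $\dot Q=u-s$ to first order, in which

$$\dot u=u+\sum_{j\ge1}[u^{j+1}s^j],\qquad \dot s=-s+\sum_{j\ge1}[u^js^{j+1}]. \tag{8}$$

The sums are finite, and the brackets denote polynomials of the indicated degrees. Also $\mathcal H=-2u\cdot s$ up to cubic terms. On the stable and unstable manifolds $W^s=\{u=0\}$ and $W^u=\{s=0\}$ the flow is linear. Therefore

$$a=\lim_{t\to\infty}e^tQ(t)\ \text{ on }W^s,\qquad b=\lim_{t\to-\infty}e^{-t}Q(t)\ \text{ on }W^u$$

exist, with $C^k$ convergence in the initial point.

At each turning point we choose a section with coordinates $(\mathcal H,\xi,\Pi)$, on which the symplectic form is $d\Pi\wedge d\xi$.

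- For $X_\sigma$ the section is $p=0$. With $f=\ddot x_\sigma(0)$, we take $\xi=\tau\equiv\eta/f$ and $\Pi=w\equiv-fy$. Then $y\wedge\eta=\tau\wedge w$.
- For $Y$ the section is $y\cdot\eta=0$. We take $\xi=(\phi,\vartheta)$ and $\Pi=(\nu,y\wedge\eta)$. Here $\vartheta$ is the polar angle of $y$, $\phi=x/\rho_Y(0)$ and $\nu=\rho_Y(0)p$.

**Lemma 1.** *Near the turning points, $W^u$ and $W^s$ cut the sections in graphs $\Pi^u(\xi)$ and $\Pi^s(\xi)=-\Pi^u(\xi)$, on which $\mathcal H=y\wedge\eta=0$ and*

$$w^u=-\tfrac16J_\sigma|\tau|^2\tau+O(|\tau|^5),\qquad \nu^u=\tfrac16J_Y\phi^3+O(\phi^5). \tag{9}$$

*The asymptotic vectors are, with the upper sign for $a$,*

$$a,b=\sigma A_\sigma\big(1+\tfrac12|\tau|^2,\ \mp\tau\big)+O(|\tau|^3)\ \text{ at }X_\sigma,\qquad a,b=A_Y(\phi,n)+O(\phi^2)\ \text{ at }Y. \tag{10}$$

*Proof.* By (4), every component of the variational equation along $X_\sigma$ has the decaying solution $\dot x_\sigma$, which vanishes at $t=0$. Along $Y$, both transverse components have the decaying solution $\rho_Y$, whose derivative vanishes at $t=0$. So the manifolds cut the sections in graphs with zero slope. Rotations and reflections give the form of (9), and time reversal gives $\Pi^s=-\Pi^u$.

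The orbits on these manifolds are

$$Q=\big(x_\sigma+\tfrac12|\tau|^2\ddot x_\sigma,\ \tau\dot x_\sigma\big)+O(|\tau|^3e^{-|t|}),\qquad Q=\rho_Y\,(\phi,n)+O(\phi^2e^{-|t|}),$$

on the appropriate half-line, with the same errors for $\dot Q$. Indeed, the coefficient $x_2$ of $|\tau|^2$ must be the decaying solution of $\ddot x_2=-v''x_2-\frac12v'''\dot x_\sigma^2$ with $\dot x_2(0)=0$. This is $\frac12\ddot x_\sigma$, and (10) follows.

For the coefficients in (9) it suffices to take $y$ scalar. Define

$$\Delta=p\eta+\tfrac12[v(x+y)-v(x-y)].$$

This is conserved in the potential $\frac12[v(x+y)+v(x-y)]$, which differs from $U$ by $\frac1{12}v''''y^4+O(y^6)$. Hence

$$\dot\Delta=-\tfrac13v''''\,p\,y^3+O\big(y^4(|y|+|\eta|)\big).$$

Integrating over $t<0$ along $W^u$ gives $\Delta=-\frac16J_\sigma\tau^3+o(\tau^3)$. On the section, $\Delta=w(1+o(1))$.

Near $Y$, eq. (4) gives

$$\tfrac d{dt}(yp-x\eta)=y\,(x\,\partial_x^2U-\partial_xU)=\tfrac13\,y\,x^3\,\partial_x^4U(0,y)+O(x^5).$$

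The same integration yields $\nu^u$. ∎

Fix $t_1$ so large that all loops lie well inside $\mathcal B$ for $|t|\ge t_1-1$. A *passage* of duration $T$ is an orbit segment from one section to another, with endpoints near the turning points, which stays in $\mathcal B$ for $t_1\le t\le T-t_1$. Primes refer to its final point.

**Lemma 2.** *For $\xi,\xi'$ near any two turning points and all large $T$, there is exactly one passage. Its momenta and energy are*

$$\Pi=\Pi^s(\xi)-\partial_\xi\Psi,\qquad \Pi'=\Pi^u(\xi')+\partial_{\xi'}\Psi,\qquad E=-\partial_T\Psi, \tag{11}$$

$$\Psi=-2e^{-T}a(\xi)\cdot b(\xi')+O(Te^{-2T}). \tag{12}$$

*The error bound also holds for derivatives in $(\xi,\xi',T)$ up to fourth order. The whole segment is Lipschitz in $(\xi,\xi')$, uniformly in $T$.*

*Proof.* Put $\varepsilon=e^{-T}$, $s=e^{-t}\alpha$ and $u=e^{t-T}\beta$. Then (8) becomes the autonomous system $(\dot\alpha,\dot\beta)=\varepsilon\mathcal P(\alpha,\beta,\varepsilon)$, with $\mathcal P$ a polynomial. So $(\alpha,\beta)$ at time $T-t_1$ depends smoothly on its value at $t_1$, on $\varepsilon$, and on $\theta=\varepsilon(T-2t_1)$.

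Treat $\varepsilon$ and $\theta$ as independent parameters. Continue both ends for a time $t_1$, and require that they reach the sections at $\xi$ and $\xi'$. These are six equations for $(\alpha,\beta)(t_1)$. At $\varepsilon=\theta=0$ the two ends range independently over $W^s$ and $W^u$. By Lemma 1, $(a(\xi),b(\xi'))$ is then a nondegenerate solution. The implicit function theorem gives a solution which is $C^k$ in $(\xi,\xi',\varepsilon,\theta)$. This proves existence and the Lipschitz bound.

Along any passage, $|s|$ decays and $|u|$ grows in $\mathcal B$ at a rate of at least $\frac12$. Thus $|u||s|=O(e^{-T/2})$, and $\alpha,\beta$ vary by $O(Te^{-T/2})$. They therefore lie near $(a,b)$, which proves uniqueness.

The energy vanishes at $\varepsilon=0$, so $E=\varepsilon\,\Omega(\xi,\xi',\varepsilon,\theta)$ with $\Omega\in C^{k-1}$. Evaluating $\mathcal H$ at $t=T/2$ gives $\Omega(\xi,\xi',0,0)=-2a\cdot b$. Since $\partial_T=-\varepsilon\partial_\varepsilon+(\varepsilon-\theta)\partial_\theta$, the function $\Psi=\int_T^\infty E\,dT$ obeys (12) together with its derivatives.

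Finally, the flow is symplectic, so the form $\Pi'd\xi'-\Pi\,d\xi-E\,dT$ is closed. Hence $\partial_T\Pi=\partial_\xi E$ and $\partial_T\Pi'=-\partial_{\xi'}E$. Integrating from $T$ to $\infty$ gives (11). ∎

We turn to the map (1), with $g_n$ alternating between two positive values $g_\pm$. It conserves $L=q_n\wedge q_{n+1}$, which we take to be nonnegative. For $K\le1/(2\max g_\pm)$ define

$$h_\sigma=\sqrt{1-2g_\sigma K},\qquad G_\sigma(K)=\frac{1+h_\sigma}{g_\sigma},\qquad F(K)=G_+G_--K^2,\qquad L_*^2=\max F. \tag{13}$$

The functions $h_\pm$ and $h_+h_-$ are concave, so $F$ is strictly concave. Its maximum lies at some $K_*<0$, because $F'(0)<0$ and $F(-\infty)=-\infty$. If $g_\pm=g$, then $g^2F=(1+h)^3(3-h)/4$, so

$$L_*=\frac{3\sqrt3}{2g}. \tag{14}$$

A *horseshoe* will mean a compact hyperbolic invariant set containing a full shift for some iterate.

**Lemma 3.** *If $L>L_*$, then (1) has no bounded orbit. If $0\le L<L_*$, then the two-step map, taken modulo rotations, has a horseshoe which avoids the zero solution.*

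*Proof.* Put $G_n=|q_n|^2$, $K_n=q_n\cdot q_{n+1}$, $D_n=K_n-K_{n-1}$ and $c_n=2-g_nG_n$. From $q_{n+1}+q_{n-1}=c_nq_n$ we obtain

$$K_n+K_{n-1}=c_nG_n,\qquad G_{n+1}-G_{n-1}=c_nD_n,\qquad G_nG_{n+1}-K_n^2=L^2. \tag{15}$$

Subtracting the first identity at $n-1$ from that at $n+1$ gives

$$D_{n+1}+D_{n-1}=B_nD_n,\qquad B_n=c_n(c_{n+1}+c_{n-1}-2)-2. \tag{16}$$

On a bounded orbit let $K=\inf K_n$. Then $c_nG_n\ge2K$, so $G_n\le G_\sigma(K)$ whenever $g_n=g_\sigma$. The last identity in (15) gives $L^2\le F(K)\le L_*^2$. This is the first assertion.

Now let $L<L_*$. The reduced phase space is the surface $G_0G_1-K_0^2=L^2$, $G_0,G_1\ge0$, with the origin removed. Reflecting a sequence about site 1 acts by

$$I_1(G_0,G_1,K_0)=(G_0+c_1D_1,\ G_1,\ K_0+D_1),\qquad D_1=c_1G_1-2K_0.$$

Reflection about site 0 gives an analogous map $I_0$. Both are polynomial involutions of $\mathbb C^3$, and the two-step map is $\mathcal M=I_0I_1$. On the surface, $I_j$ reverses the sign of $D_j$ and fixes the regular curve $D_j=0$ pointwise.

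*A saddle.* For $K<0$, the point $K_n\equiv K$, $G_n=G_\sigma(K)$ is fixed by both involutions. There $B_\sigma+2=2(h_\sigma-1)h_{-\sigma}>0$. Using $G_\sigma'=-1/h_\sigma$ and $-2K=(h_\sigma-1)G_\sigma$, we find

$$F'(K)=-2K\,\frac{B_+B_--4}{(B_++2)(B_-+2)}. \tag{17}$$

Choose $K_h<K_*$ with $F(K_h)=L^2$. Since $F'(K_h)>0$, the curve $D_0=D_1=0$ is transverse to the surface at this fixed point. So $(D_0,D_1)$ are local coordinates. By (17), $B_\pm>0$ and $B_+B_->4$.

By (16), the linearized map has determinant 1 and trace $B_+B_--2>2$, so the point is a saddle. On the eigenvector with eigenvalue $\Lambda>1$ we have $(1+\Lambda)D_{n-1}=B_nD_n$. Hence one unstable branch $\Gamma$ starts with $D_0,D_1>0$.

*A homoclinic point.* Suppose that $D_0,D_1\ge0$ on all of $\Gamma$, and take an orbit in $\Gamma$. All its $D_n$ are positive, since by (16) one zero would force all of them to vanish. By (15), $K_n$ increases to a finite limit $K_\infty>K_h$, and $G_n$ is bounded and converges along each parity.

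With $r_n=D_{n+1}/D_n$ we have

$$B_n=r_n+1/r_{n-1}\ge2\sqrt{r_n/r_{n-1}}.$$

The equality shows that $r_n$ and $1/r_n$ are bounded. Multiplying the inequalities, we see that the limits satisfy $B_\pm>0$ and $B_+B_-\ge4$.

If $K_\infty<0$, then $F(K_\infty)=F(K_h)$, and $F'(K_\infty)\ge0$ by (17). This contradicts strict concavity.

If $K_\infty\ge0$, the limits $c_\pm$ lie in $[0,2]$, so $B_\sigma=2c_\sigma(c_{-\sigma}-1)-2\le2$. Then $B_+B_-\ge4$ forces $c_\pm=2$, that is, $G_n\to0$ and $K_\infty=0$. But in that case all $K_n$ are negative, and (15) gives $G_n>2/g_n$. This is again a contradiction.

Thus some $D_j$ changes sign at a point of $\Gamma$. This point also lies on the stable branch $I_j\Gamma$. Choose local analytic coordinates in which $I_j$ is $(\zeta,D)\mapsto(\zeta,-D)$. The two curves are then either $\zeta=\psi(\pm D)$, or $D=\pm\psi(\zeta)$ with $\psi$ changing sign. In both cases they cross topologically unless they share an arc.

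*The curves share no arc.* We adapt Ushiki's argument [13]. Because $\mathcal M$ is an automorphism of $\mathbb C^3$, the linearizing parametrizations of the unstable and stable curves extend to injective holomorphic immersions of $\mathbb C$. If they shared an arc, their curve germs would form one connected Riemann surface $S$.

The unstable parametrization embeds $\mathbb C$ in $S$ and omits the stable germ at the saddle. The universal cover of $S$ is not the disc, by Liouville's theorem. It is not $\mathbb C$, since injective entire functions are onto. So $S$ is compact, and its holomorphic map to $\mathbb C^3$ is constant, which is absurd.

A smooth surface diffeomorphism with a topological homoclinic crossing has a compact invariant set of positive entropy [16]. Every neighborhood of such a set contains a horseshoe [17]. ∎

## IV. Rigorous Results

We now join passages into complete trajectories. The first result concerns *chaotic tunneling*.

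**Theorem 1.** *Let $v$ be an even double well possessing the loops $Y$, with $0<J<\frac{27}{32}J_Y$. By (7), this includes the quartic well. There are $R_0,C>0$ with the following property. If $\hbar>0$ and*

$$R\equiv(E^2+\hbar^2/4)^{1/2}<R_0,$$

*then the surface $H=E$ contains a compact invariant set on which the return map to the sections of $X_\pm$ is conjugate to the full shift on two symbols. The sequence $(\sigma_j)_{j\in\mathbb Z}$ labels a trajectory which follows the loops*

$$\cdots(Y\,X_{\sigma_j}Y)(Y\,X_{\sigma_{j+1}}Y)\cdots.$$

*The topological entropy of the flow is at least $\ln2\,/\,[\frac52\ln(1/R)+C]$.*

*Proof.* Put $g=J/3$ and $g_Y=J_Y/3$. A block $YX_+Y$ is specified by its section coordinates $(\phi,\vartheta)$, $\tau$, $(\phi',\vartheta')$ and its two durations $T,T'$. Introduce

$$k=2A_+A_Ye^{-T}n(\vartheta),\qquad k'=2A_+A_Ye^{-T'}n(\vartheta').$$

We seek $\phi,\phi',\tau$ of order $R^{1/4}$ and $k,k'$ of order $R^{3/4}$. To leading order, Lemmas 1 and 2 give

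$$\begin{aligned}Y\to X_+:&\quad E=-|k|\phi-k\cdot\tau,&&\nu=-\tfrac12g_Y\phi^3+|k|,&&w=-\tfrac12g|\tau|^2\tau-k,\\ X_+\to Y:&\quad E=-|k'|\phi'+k'\cdot\tau,&&\nu'=\tfrac12g_Y\phi'^3-|k'|,&&w=\tfrac12g|\tau|^2\tau-k'.\end{aligned} \tag{18}$$

Blocks with $\sigma_j=-$ are mirror images under $x\to-x$.

Consecutive blocks are joined by a passage $Y\to Y$ of duration $T''$, which turns $y$ through an angle $\chi$. By (10)–(12),

$$(E,\ell)=2A_Y^2e^{-T''}\big[(-\cos\chi,\ \sin\chi)+o(1)\big],$$

with the error small in $C^1$. This determines $\chi$ and $T''=\ln(1/R)+O(1)$, with bounded derivatives in the two end values of $\phi$. The momenta $\nu$ at its ends equal $\nu^s$ and $\nu^u$ up to $O(R)$ in $C^1$.

We impose energy $E$ and angular momentum $\ell$, and match the momenta on the sections. Each block must then satisfy

$$\begin{gathered}g_Y\phi^3=|k|,\qquad g_Y\phi'^3=|k'|,\qquad k'-k=g|\tau|^2\tau,\\ -|k|\phi-k\cdot\tau=E=-|k'|\phi'+k'\cdot\tau,\qquad k\wedge\tau=\ell.\end{gathered} \tag{19}$$

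Modulo rotation of the block, these are seven equations in seven unknowns. They are invariant under the above scaling, so we may normalize $E^2+\ell^2=1$. In the scaled variables, all omitted terms are $O(R^{1/4})$ in $C^1$. They involve only the block and its two neighbors.

We claim that (19) has a nondegenerate solution for every $(E,\ell)$ on the closed half-circle $\ell\ge0$. Eliminate $\phi$ and $\phi'$, and use (18) to express $k,k'$ through $\tau,w$. With $G=|\tau|^2$, $K=\tau\cdot w$ and $M=|w|^2$, the remaining equations are

$$\mathcal E(G,K,M)=\mathcal E(G,-K,M)=E,\qquad GM-K^2=\ell^2, \tag{20}$$

$$\mathcal E=\tfrac12gG^2+K-g_Y^{-1/3}\big(M+gGK+\tfrac14g^2G^3\big)^{2/3}.$$

This reduction is regular also at $\ell=0$. Indeed, $(G,K,M,\tau\wedge w)$ embeds $(\mathbb R^4\setminus0)/SO(2)$ in the smooth part of the cone $GM=K^2+(\tau\wedge w)^2$.

Take $K=0$. On the ray $G=0$ we have $\ell=0$ and $\mathcal E<0$. On the ray $M=0$ we have $\ell=0$ and

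$$\mathcal E=\tfrac12gG^2\big[1-(g/2g_Y)^{1/3}\big]>0.$$

Between these rays, $\ell>0$. By continuity and scaling, every point of the half-circle is attained. The corresponding solutions form a compact set on which $k,k'\ne0$.

To check nondegeneracy, put

$$Z=gG\,\big[g_Y(M+\tfrac14g^2G^3)\big]^{-1/3}\le(4J/J_Y)^{1/3}<\tfrac32.$$

At $K=0$ we find

$$\partial_K\mathcal E=1-\tfrac23Z>0,\qquad \partial_G\mathcal E=gG\,(1-\tfrac12Z),\qquad \partial_M\mathcal E<0.$$

The Jacobian of (20) is $\pm2\,\partial_K\mathcal E\,(G\,\partial_G\mathcal E-M\,\partial_M\mathcal E)$, which does not vanish. This proves the claim.

Write (19) as $\mathcal F(z)=0$, and let $z_*$ be such a solution. For a given symbol sequence, the exact equations have the form

$$\mathcal F(z_j)+\mathcal R_j(z_{j-1},z_j,z_{j+1})=0,\qquad\|\mathcal R_j\|_{C^1}=O(R^{1/4}).$$

For small $R$, the map $z_j\mapsto z_j-D\mathcal F(z_*)^{-1}(\mathcal F+\mathcal R_j)$ contracts a small $\ell^\infty$-ball about the constant sequence $z_*$ by a factor $\frac12$. This holds uniformly in the symbols and in the direction of $(E,\ell)$. Rotating the blocks of the fixed point successively makes the angles $\vartheta$ match. The result is an exact trajectory.

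If two symbol sequences agree for $|j|\le N$, the contraction shows that their values of $z_0$ differ by $O(2^{-N})$. So the coding is continuous. It is injective because a trajectory determines its wells, and it commutes with the shift by uniqueness. Each symbol takes the time $T+T'+T''=\frac52\ln(1/R)+O(1)$, which gives the entropy bound. ∎

These packets repeatedly spread over the whole barrier. Our second result decides when a packet can instead stay *narrow*, meaning that $\rho(t)\le\delta$ for all $t$, with $\delta$ small and independent of $\hbar$.

**Theorem 2.** *Let $v$ be any double well with $J_\pm>0$. Define $L_*$ by (13) with $g_\sigma=J_\sigma/3$, and set*

$$E_c=\Big(\frac{\hbar}{2L_*}\Big)^{1/2};\qquad\text{for even }v,\quad E_c=\Big(\frac{\hbar J}{9\sqrt3}\Big)^{1/2}. \tag{21}$$

*There is $\delta>0$ such that, for every $0<\gamma<1$, there are $E_0,C>0$ with the following properties for all $\hbar>0$ and $|E|\le E_0$.*

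*(a) If $E\le(1-\gamma)E_c$, then every trajectory of energy $E$ has $\limsup_{t\to\infty}\rho(t)>\delta$.*

*(b) If $E\ge(1+\gamma)E_c$, then the narrow trajectories include a horseshoe. All of them satisfy $\rho\le CE^{1/2}$, and their topological entropy lies between $C^{-1}/|\ln E|$ and $C/|\ln E|$.*

*Proof.* On a narrow trajectory, $\ddot y=O(\delta)$. Hence $\eta=O(\delta)$ and $\frac12p^2+v(x)=E+O(\delta^2)$. For small $\delta$ and $E_0$, the trajectory therefore lies in a thin neighborhood of $X_+\cup X_-$. It cannot stay in $\mathcal B$ for a half-line of times, because $y\wedge\eta=0$ on $W^s$ and $W^u$. Each of its points outside $\mathcal B$ is within a time $t_1$ of a section. So it is an infinite chain of passages $X_{\sigma_n}\to X_{\sigma_{n+1}}$, with $\tau_n=O(\delta)$.

For one such passage put $r=|\tau|+|\tau'|$. By uniqueness, $\Psi$ is even under $(\tau,\tau')\to(-\tau,-\tau')$. The same symmetry and (10) give

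$$a\cdot b=\sigma\sigma'A_\sigma A_{\sigma'}\big[1+\tfrac12|\tau'-\tau|^2+O(r^4)\big].$$

Thus $E\neq0$ and $\operatorname{sgn}E=-\sigma\sigma'$. The wells alternate if $E>0$ and repeat if $E<0$. We solve $E=-\partial_T\Psi$ for $T=-\ln|E|+O(1)$ and insert this in (11):

$$\begin{aligned}w&=\tfrac16J_\sigma|\tau|^2\tau+E(\tau'-\tau)+O(r\,e),\\ w'&=-\tfrac16J_{\sigma'}|\tau'|^2\tau'+E(\tau'-\tau)+O(r\,e).\end{aligned} \tag{22}$$

Here $e=r^4+|E|r^2+E^2\big|\ln|E|\big|$, and the first derivatives of the remainders are $O(e)$.

Let $r_*=\sup_n|\tau_n|$, which is positive because $\tau\wedge w=\ell$. Matching $w$ on each section gives $r_*^3\le C(|E|r_*+r_*^5)$. For small $\delta$ it follows that $r_*\le C|E|^{1/2}$. Compare each passage with the one having $\tau=\tau'=0$ and the same $T$, on which $y\equiv0$. The Lipschitz bound of Lemma 2 then gives $\rho\le C|E|^{1/2}$ at all times.

*Negative energies.* Here the passage with $\tau=\tau'=0$ is a classical periodic orbit. Its velocity solves the linearized equation for $y$, with $\tau=\tau'$ and $w=w'=0$. So the linear parts of $w$ and $w'$ are exact multiples of $\tau'-\tau$. Conservation of $\tau\wedge w$ makes the two multiples equal, say to $E_1=E(1+o(1))<0$.

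At fixed $E$, the gradients of $\Psi$ are odd and have third derivatives $O(E)$. Matching therefore gives

$$|E_1|(\tau_{n+1}-2\tau_n+\tau_{n-1})=\tfrac13J_\sigma|\tau_n|^2\tau_n+O(|E|r_*^3+r_*^5).$$

Take the scalar product with $\tau_n$, along indices with $|\tau_n|\to r_*$. The left side has upper limit at most zero, while the right side has a positive lower limit. Hence there is no narrow trajectory with $E\le0$.

*Positive energies.* Put $\tau=E^{1/2}q$ and $w=E^{3/2}m$. As $E\to0$, eqs. (22) converge in $C^1$ on compact sets to

$$m=q'-q+\tfrac12g_\sigma|q|^2q,\qquad m'=q'-q-\tfrac12g_{\sigma'}|q'|^2q'. \tag{23}$$

The first equation can be solved for $q'$, so the return maps converge in the same sense. Eliminating $m$ from (23) gives the map (1), with

$$L=q\wedge m=\frac{\hbar}{2E^2}=L_*\,(E_c/E)^2.$$

Suppose that narrow trajectories existed for a sequence $E\to0$ with $E\le(1-\gamma)E_c$. Their scaled coordinates are uniformly bounded. A subsequence would converge to a bounded orbit of (1) with $L>L_*$, contradicting Lemma 3. A trajectory with $\limsup\rho\le\delta$ has narrow trajectories in its limit set, so (a) follows.

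For (b), note that modulo rotations each level $q\wedge m=L$ has coordinates $(|q|^2-|m|^2,\ 2q\cdot m)$. These depend smoothly on $L$, except at the origin for $L=0$. Lemma 3 provides a horseshoe away from that point for every $L$ in $[0,L_*/(1+\gamma)^2]$. Each horseshoe persists, with the same entropy, for nearby $L$ and small $E$. Finitely many such neighborhoods cover the interval.

The entropy of the return map is thus bounded below by a positive constant. It is also bounded above, since the scaled return maps are uniformly Lipschitz on the bounded set occupied by narrow trajectories. Dividing by the return time $2|\ln E|+O(1)$ completes the proof. ∎

The proof has two further consequences.

- Suppose $J_\sigma<0$ for one well. Passages $X_\sigma\to X_\sigma$ at $E<0$ then give (1) with $g_n=|J_\sigma|/3$. Narrow horseshoes exist inside that well for small $E\le-(1+\gamma)\big(\hbar|J_\sigma|/9\sqrt3\big)^{1/2}$. So every double well with $J_+J_-\neq0$ shows semiquantum chaos for all small $\hbar$.

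- For the potential (2), consider the closures $U=v+\frac12v''\rho^2+\frac{\kappa}{24}v''''\rho^4$. The Gaussian has $\kappa=3$, and the second-order truncation has $\kappa=0$. In the analysis of $X_\pm$ this only replaces $J$ by $(\kappa-1)J/2$. Hence narrow horseshoes exist for every $\kappa\ne1$. The exception is necessary: $\kappa=1$ is Inozemtsev's integrable two-particle system [18]. Differentiation confirms that it conserves

$$\big(pP+v'\rho+\tfrac16v'''\rho^3\big)^2+\ell^2\big(p^2/\rho^2+\tfrac23v''\big).$$

## V. Conclusions

The chaos seen numerically in Refs. [2,3] is a provable property of the variational equations at small $\hbar$. It is present on every energy surface near the barrier top. At fixed small $E\ne0$, the entropy bound of Theorem 1 stays positive as $\hbar\to0$, although the classical oscillator has zero entropy.

Theorem 2 gives one precise form of the universality anticipated by Blum and Elze. For symmetric wells with $J>0$, the rescaled dynamics of narrow packets depends in the limit only on $E/E_c$. Asymmetry adds the single parameter $J_+/J_-$. The theorem also bears on their question about the onset of chaos. Below the threshold, every packet repeatedly reaches a width independent of $\hbar$. At any fixed ratio $E/E_c>1$, there are chaotic packets of width $O(\hbar^{1/4})$ for all times. A permanently small variational width is therefore no guarantee of regular motion.

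For $v=-\frac12\mu^2x^2+\lambda x^4/4!$, restoring the unit of time in (7) and (21) gives

$$E_c=\left(\frac{64\,\hbar\mu^5}{35\sqrt3\,\lambda}\right)^{1/2}. \tag{24}$$

At the parameters of Refs. [2,3], $\hbar=\mu=1$ and $\lambda=0.06$, this is about $4.2$, compared with a well depth of $25$. We have not estimated $R_0$ or $E_0$, so the theorems do not certify these particular values.

Two questions remain open. Positive topological entropy does not imply a chaotic sea of positive volume. The conjecture of Ref. [3] on truncations with arbitrarily many dynamical parameters also lies beyond the closures treated here. Finally, our results concern the variational flow. They are consistent with the arguments of Refs. [4–6] that the exact Schrödinger evolution does not share its chaos.

## References

[1] F. Cooper, J. F. Dawson, D. Meredith and H. Shepard, Phys. Rev. Lett. **72** (1994) 1337.

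[2] A. K. Pattanayak and W. C. Schieve, Phys. Rev. Lett. **72** (1994) 2855.

[3] T. C. Blum and H.-Th. Elze, Phys. Rev. E **53** (1996) 3123; chao-dyn/9511007.

[4] B. Sundaram and P. W. Milonni, Phys. Rev. E **51** (1995) 1971.

[5] F. Cooper, J. Dawson, S. Habib and R. D. Ryne, Phys. Rev. E **57** (1998) 1489.

[6] S. Habib, "Gaussian dynamics is classical dynamics", quant-ph/0406011.

[7] C.-L. Ho and C.-I. Chou, arXiv:2204.11330.

[8] A. J. Maciejewski and W. Szumiński, arXiv:1703.06625.

[9] D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. **39** (1989) 165; S. V. Bolotin and P. H. Rabinowitz, J. Differential Equations **148** (1998) 364; M. Berti and P. Bolle, math/0009177.

[10] S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. **77** (2000) 49; S. Bolotin and P. Negrini, arXiv:1308.4604.

[11] S. Aubry and G. Abramovici, Physica D **43** (1990) 199; S. Bolotin and D. Treschev, arXiv:1601.06093.

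[12] R. L. Devaney, J. Differential Equations **51** (1984) 254; E. Fontich, J. Differential Equations **87** (1990) 1.

[13] S. Ushiki, C. R. Acad. Sci. Paris A **291** (1980) 447.

[14] T. Ohsawa, Lett. Math. Phys. **105** (2015) 1301.

[15] S. Sternberg, Amer. J. Math. **80** (1958) 623; K.-T. Chen, Amer. J. Math. **85** (1963) 693; P. Hartman, "Ordinary Differential Equations" (Wiley, New York 1964), Ch. IX.

[16] K. Burns and H. Weiss, Commun. Math. Phys. **172** (1995) 95.

[17] A. Katok, Publ. Math. IHÉS **51** (1980) 137; A. Katok and L. Mendoza, Supplement to A. Katok and B. Hasselblatt, "Introduction to the Modern Theory of Dynamical Systems" (Cambridge University Press, Cambridge 1995), Sec. S.5.

[18] V. I. Inozemtsev, Phys. Scripta **29** (1984) 518.
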